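\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{W^{1,\infty}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global zero-electron-mass limit of Euler-Poisson equations for large ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped Euler-Poisson equations in $\R^N$, $N\ge2$, as the electron-to-ion mass ratio $\eps^2$ tends to zero. Xu and Zhang justified this limit globally in time for small ill-prepared data in the critical space $B^{1+N/2}_{2,1}$. We remove the smallness in the same space. Uniformly decaying global solutions exist for small $\eps$ if and only if the incompressible Euler flow issued from the solenoidal part of the data lives beyond time one. In two dimensions no condition is needed. We also find the optimal convergence rates of the acoustic and solenoidal parts. Finally, we add to the data a smooth dispersing plasma wave whose density variation is independent of $\eps$ and whose velocity is of order $1/\eps$. The limit is still incompressible, but an initial layer rearranges the vorticity, so that the limiting datum is in general not the Leray projection of the initial velocity.
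\end{abstract}

\section{Introduction}
Electrons moving through a fixed uniform background of ions can be modeled as a compressible fluid, driven by its own electric field and slowed by collisions. In the scaling of \cite{ACJP,XZ}, the density $n$, velocity $v$ and potential $\phi$ satisfy
\begin{equation}\label{EP}
\left\{\begin{array}{l}
n_t+\dv(nv)=0,\\
(nv)_t+\dv(nv\otimes v)+\eps^{-2}\nabla P(n)=\eps^{-2}n\nabla\phi-nv,\\
\Delta\phi=n-\bar n,
\end{array}\right.
\end{equation}
on $\R^+\times\R^N$, $N\ge2$. Here $\bar n>0$ is constant, $P(n)$ is a positive multiple of $n^\gamma$ with $\gamma\ge1$, and $\eps^2$ is the ratio of the electron mass to the ion mass. As $\eps\to0$ one expects $n\to\bar n$ and $v\to u$, where
\begin{equation}\label{IE}
u_t+\cP(u\cdot\nabla u)+u=0,\qquad \dv u=0 .
\end{equation}
We write $\cQ=\nabla\Delta^{-1}\dv$ and $\cP=I-\cQ$.

This limit was justified locally in time by Al\`\i, Chen, J\"ungel and Peng \cite{ACJP} for well-prepared data, and by Al\`\i\ and Chen \cite{AC} for \emph{ill-prepared} data, that is, $n_0-\bar n=O(\eps)$ and $v_0=O(1)$. See \cite{DFN} for weak solutions of a viscous model and \cite{GGPS} for moving ions. The closest result to ours is that of Xu and Zhang \cite{XZ}. They assume that $((n_0-\bar n)/\eps,v_0,\nabla\phi_0/\eps)$ is \emph{small} in $B^{1+N/2}_{2,1}$, and obtain global solutions, uniform exponential decay, and convergence with algebraic rates. Global large solutions were recently constructed in relaxation limits \cite{CJ,PSX}, where friction dominates and the limit is of drift-diffusion type. In \eqref{EP} the friction stays of order one.

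In this paper we ask which large data have a global limit, what the true rates are, and whether the condition $n_0-\bar n=O(\eps)$ is needed.

\subsection{Reformulation}
After rescaling $x,n,v,\phi,\eps$ by fixed constants, we may assume $\bar n=1$ and $P'(1)=1$. Put $g(r)=(1+r)^{\gamma-2}$ and
$$\rho=\frac{n-1}{\eps},\qquad E=\frac{\nabla\phi}{\eps},\qquad U=(\rho,v,E).$$
We call a triple \emph{compatible} if $E=\cQ E$ and $\rho=\dv E$. Away from vacuum, \eqref{EP} is the following system for compatible triples:
\begin{equation}\label{S}
\left\{\begin{array}{l}
\rho_t+v\cdot\nabla\rho+\eps^{-1}n\dv v=0,\\
v_t+v\cdot\nabla v+v+\eps^{-1}\big(g(\eps\rho)\nabla\rho-E\big)=0,\\
E_t+\eps^{-1}\cQ v=-\cQ(\rho v).
\end{array}\right.
\end{equation}

Let $\sigma=1+N/2$ and $B^s=B^s_{2,1}(\R^N)$. For solenoidal $u_0\in B^\sigma$, let $\tilde u$ be the solution of the \emph{undamped} incompressible Euler equations with datum $u_0$, and let $T^*(u_0)$ be its lifespan in $B^\sigma$. The solution of \eqref{IE} with the same datum is
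\begin{equation}\label{timechange}
u(t)=e^{-t}\tilde u(1-e^{-t}).
\end{equation}
Hence $T^*(u_0)>1$ implies $\|u(t)\|_{B^\sigma}\le Ce^{-t}$ for all $t\ge0$.

\subsection{Main results}
\begin{thm}\label{T1}
Let $R>0$ be arbitrary.

{\rm(i)} Let $u_0\in B^\sigma$ be solenoidal with $T^*(u_0)>1$. There are $\eps_0,\eta,C_*>0$, depending on $u_0$ and $R$, such that for $0<\eps\le\eps_0$ and all compatible data with
$$\|U_0\|_{B^\sigma}\le R,\qquad \|\cP v_0-u_0\|_{B^\sigma}\le\eta,$$
system \eqref{S} has a unique solution $U\in\mathcal C(\R^+;B^\sigma)$, and
$$\|U(t)\|_{B^\sigma}\le C_*e^{-t/2}\|U_0\|_{B^\sigma},\qquad t\ge0.$$

{\rm(ii)} If $N=2$, the same holds for all compatible data with $\|U_0\|_{B^\sigma}\le R$, with $\eps_0$ and $C_*$ depending only on $R$.

{\rm(iii)} Conversely, let $U^j$ be global solutions for $\eps=\eps_j\to0$, with $\cP v^j_0\to u_0$ in $B^\sigma$ and $\sup_{j,t}e^{t/2}\|U^j(t)\|_{B^\sigma}<\infty$. Then $T^*(u_0)>1$.
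\end{thm}

\begin{rmk}
The case $u_0=0$, $R$ small corresponds to the existence theorem of \cite{XZ}. For $N=3$, finite-time blow-up of the Euler equations from smooth compactly supported data has recently been announced \cite{OA,Zh}. Large multiples of such data have $T^*\le1$, so the condition in (i) is then a real restriction. We do not use that result.
\end{rmk}

For $2\le p\le\infty$ put $\theta=N(\frac12-\frac1p)$ and
$$\mu_p(\eps)=\left\{\begin{array}{ll}
\eps^{\theta/2},&\theta<1,\\
(\eps|\ln\eps|)^{1/2},&(N,p)=(2,\infty),\\
\eps^{1/2},&\theta\ge1,\ N\ge3.
\end{array}\right.$$

\begin{thm}\label{T2}
Let $U$ and $u$ be global solutions of \eqref{S} and \eqref{IE} with $\|U(t)\|_{B^\sigma}\le Me^{-t/2}$ and $\|u(t)\|_{B^\sigma}\le Me^{-t}$. For $\eps\le\eps_0(M)$ and $2\le p\le\infty$,
\begin{gather}
\|(\rho,\cQ v,E)\|_{L^1(\R^+;B^{N/p}_{p,1})}\le C_{M,p}\,\mu_p(\eps),\label{rate1}\\
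\|\cP v(t)-u(t)\|_{B^{N/2}}\le C_Me^{-t}\big(\eps+\|\cP v_0-u(0)\|_{B^{N/2}}\big).\label{rate2}
\end{gather}
Both rates are optimal. More precisely, for each $N$ and $p$ there are $M,c>0$ such that, for every small $\eps$, some such solution makes the left side of \eqref{rate1} at least $c\mu_p(\eps)$, and some such pair with $u(0)=\cP v_0$ has $\sup_t\|\cP v-u\|_{L^\infty}\ge c\eps$.
\end{thm}

\begin{rmk}
Since $B^{N/2}\hookrightarrow B^{N/p}_{p,1}$, these estimates cover all the norms used in \cite{XZ}. For $N=3$ and $p=\infty$, the rates there are $\eps^{1/8}$ for $(\rho,\cQ v)$ and $\eps^{3/32}$ for $E$, against $\eps^{1/2}$ here. The exponents for $\cP v-u$ there do not exceed $1/(2N+4)$, against $1$ here. As $\mu_2=1$, the acoustic part need not tend to zero when $p=2$.
\end{rmk}

We now allow $U_0$ to have size $1/\eps$. By a \emph{$\delta$-wave} we mean a global compatible solution $\bar U(s)=(\bar\rho,\bar v,\bar E)$ of \eqref{S} with $\eps=1$ and without the friction term, such that
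\begin{equation}\label{wave}
\cP\bar v=0,\qquad \|(\bar\rho,\bar v)(s)\|_{\Lip}\le\frac{\delta}{1+s}.
\end{equation}
For $\gamma=2$, every sufficiently small multiple of a datum with $\bar E(0),\bar v(0)\in\nabla C_c^\infty$ generates a smooth $\delta$-wave, with $\delta$ proportional to the multiple. This is due to Ionescu and Pausader \cite{IP} for $N=2$ and to Guo \cite{Guo} for $N=3$; see also \cite{GMP}. We write $(Dv)_{ij}=\partial_jv_i$ and $\Omega(v)=Dv-Dv^\top$.

\begin{thm}\label{T3}
There are $k_0\in\mathbb N$ and $\delta_0>0$, depending only on $N$ and $\gamma$, with the following property. Let $\bar U\in\mathcal C(\R^+;H^{k_0})$ be a $\delta$-wave with $\delta\le\delta_0$. Consider compatible data
$$U_0=\eps^{-1}\bar U(0)+Z_0,\qquad \|\bar U(0)\|_{H^{k_0}}+\|Z_0\|_{H^{k_0}}\le R,$$
where $R$ is arbitrary, and put $u_0=\cP v_0$.

{\rm(i)} As $s\to\infty$, the flow $X(s)$ of $\bar v$ converges in $C^1$ to a diffeomorphism $X_\infty$ with $\det DX_\infty=1+\bar\rho(0)$. There is a unique solenoidal $u_0^\sharp\in H^{N+3}$ such that
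\begin{equation}\label{sharp}
DX_\infty^\top\,\big(\Omega(u_0^\sharp)\circ X_\infty\big)\,DX_\infty=\Omega(u_0),
\end{equation}
and $\|u_0^\sharp-u_0\|_{L^2}\le C_R\delta^{1/2}$.

{\rm(ii)} Suppose that the solution $u$ of \eqref{IE} with datum $u_0^\sharp$ is global and $\int_0^\infty\|u\|_{\Lip}dt\le R'$. (Such an $R'$ exists if $T^*(u_0^\sharp)>1$, hence always if $N=2$.) Then for $\eps\le\eps_0(R,R')$ the solution of \eqref{S} is global, and
$$\|\cP v(t)-u(t)\|_{L^2}+\|(n-1,\nabla\phi,\eps v)(t)\|_{L^\infty}\le C_{R,R'}\,\eps^{1/3}e^{-t/4},\qquad t\ge\sqrt\eps.$$
Moreover $\cQ v\to0$ in $\mathcal D'((0,\infty)\times\R^N)$.
\end{thm}

\begin{rmk}
The wave may depend on $\eps$. Thus all amplitudes $n_0-1\sim\eps^\alpha$, $0\le\alpha\le1$, are covered, and for $\alpha>0$ the usual datum $\cP v_0$ is recovered. For $\alpha=0$ it is not. Indeed, if $\bar\rho(0)\not\equiv0$, then $X_\infty\neq\mathrm{id}$, and $u_0^\sharp\ne u_0$ whenever $u_0\neq0$ is supported in a ball disjoint from its image under $X_\infty$. For $N=2$, formula \eqref{sharp} reads $(\operatorname{curl}u_0^\sharp)\circ X_\infty=\operatorname{curl}u_0/(1+\bar\rho(0))$.
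\end{rmk}

\begin{rmk}
In the variables $(t/\eps,\eps v)$, Theorem \ref{T3} concerns vorticity of size $\eps$ and friction $\eps$. Related results are the lifespan bounds of Ionescu and Lie \cite{IL} and Sun \cite{Sun1}, the uniform stability theorem of Rousset and Sun \cite{RS} for the viscous system in three dimensions, and the two-dimensional viscous lifespan $\eps^{-1+\vartheta}$ of Sun \cite{Sun2}. We share with \cite{RS,Sun1,Sun2} the splitting into an irrotational solution and a remainder. Here the vorticity is an arbitrarily large multiple of $\eps$ and its dynamics is identified. Theorem \ref{T3} does need smoothness and \eqref{wave}. We do not prove it for all acoustic data of size $\delta_0/\eps$ in $B^\sigma$.
\end{rmk}

Using dispersion for ill-prepared data goes back to Ukai \cite{Uk} and, in critical spaces, to Danchin \cite{Dan}. Large critical data in low Mach number limits were treated by Hmidi and Sulaiman \cite{HS}, under a uniform condition on the dyadic tails of the data, and by Fujii \cite{Fu} in the viscous case. We need no tail condition on the acoustic part, because we apply Strichartz estimates on frequency-dependent time intervals, a device of Bahouri and Chemin \cite{BC}. We also use Vishik's logarithmic estimate \cite{Vi}, Shatah's normal form \cite{Sh} and a Brownian construction of Montgomery-Smith \cite{MS}. The rate $\eps$ and the initial layer both come from one observation: the map $x\mapsto x+\eps E(t,x)$ undoes the fast displacement of the particles.

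Sections 2 and 3 collect tools and the local theory. Section 4 contains the energy estimate. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6.

\section{Preliminary}
Throughout, $0<\eps\le1/2$ and constants are independent of $\eps$ and $T$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|(a,b)\|=\|a\|+\|b\|$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. The operators $\Delta_q$, $q\ge-1$, are the nonhomogeneous dyadic blocks of \cite{BCD}, and $\|f\|_{B^s_{p,1}}=\sum_q2^{qs}\|\Delta_qf\|_p$. We use Bernstein's inequality, the Besov embeddings, Moser's estimates and the product law $B^{N/2}\cdot B^s\subset B^s$ for $0<s\le N/2$; see \cite{BCD}. In particular, if $\eps\|\rho\|_\infty\le1/2$, then
$$G:=\eps^{-1}(g(\eps\rho)-1)$$
is bounded by $C\rho$ in the norms of $\Lip$ and $B^s$, $s>0$.

\begin{lem}\label{comm}
For $1\le p\le\infty$,
\begin{align*}
\|\Delta_q(af)\|_p&\le C\sum_{k\ge q-3}\big(\|a\|_\infty\|\Delta_kf\|_p+\|f\|_\infty\|\Delta_ka\|_p\big),\\
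\|[\Delta_q,a]\nabla f\|_p&\le C\sum_{k\ge q-3}\big(\|a\|_{\Lip}\|\Delta_kf\|_p
+\min\{\|\nabla f\|_\infty,2^k\|f\|_\infty\}\|\Delta_ka\|_p\big).
\end{align*}
\end{lem}
\begin{proof}
Split $a=a'+a''$ with $a''=\sum_{k\ge q-3}\Delta_ka$. The terms containing $a'$ involve only $\Delta_kf$ with $|k-q|\le2$. This gives the first bound. For the second, the mean value theorem on the kernel gives $\|[\Delta_q,a']\|_{L^p\to L^p}\le C2^{-q}\|\nabla a\|_\infty$, and $\|a''\|_\infty\le C2^{-q}\|a\|_{\Lip}$. Finally, $\Delta_q(\Delta_ka\,\nabla f)$ is estimated either directly or by writing $\Delta_ka\,\nabla f=\nabla(f\Delta_ka)-f\nabla\Delta_ka$.
\end{proof}

\begin{lem}\label{comp}
If $\|\Phi-\mathrm{id}\|_{B^\sigma}$ is small enough, then $\|f\circ\Phi\|_{B^{N/2}}\le C\|f\|_{B^{N/2}}$.
\end{lem}
\begin{proof}
The map $\Phi$ is bi-Lipschitz. So composition is bounded on $L^2$ and $H^1$, hence on $B^s$ for $0<s<1$. By the chain rule and the product law, boundedness on $B^s$ with $0<s\le N/2$ implies boundedness on $B^{s+1}$. This gives all noninteger $s\in(0,\sigma)$, and interpolation gives the integer ones.
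\end{proof}

\section{Local existence}
We use two known results.

\begin{prop}[\cite{FXZ}; see {\cite[Proposition 3.1]{XZ}}]\label{loc}
For fixed $\eps$ and compatible $U_0\in B^\sigma$ with $\inf n_0>0$, system \eqref{S} has a unique local solution in $\mathcal C([0,T];B^\sigma)\cap\mathcal C^1([0,T];B^{\sigma-1})$.
\end{prop}
As usual for symmetrizable systems \cite[Chapter 4]{BCD}, the solution continues as long as $\|U\|_{B^\sigma}$ and $\|1/n\|_\infty$ stay bounded, and higher Sobolev regularity persists.

\begin{prop}[{\cite[Chapter 7]{BCD}}]\label{locE}
For solenoidal $u_0\in B^\sigma$, the Euler equations have a unique maximal solution $\tilde u\in\mathcal C([0,T^*);B^\sigma)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla\tilde u\|_\infty d\tau=\infty$. If $N=2$, then $T^*=\infty$.
\end{prop}

For vector fields $b$ and $f$ put
$$\cL_bf=\cP(\Omega(f)b)=\cP(b\cdot\nabla f+Db^\top f).$$
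For solenoidal $f$ we have $|\langle\cL_bf,f\rangle|\le C\|\nabla b\|_\infty\|f\|_2^2$. From now on $w=\cP v$ and $\Omega=\Omega(v)=\Omega(w)$. Since $v\cdot\nabla v=\Omega v+\frac12\nabla|v|^2$,
\begin{gather}
w_t+w+\cL_vw=0,\qquad u_t+u+\cL_uu=0,\label{weq}\\
\Omega_t+v\cdot\nabla\Omega+\Omega+\Omega\,Dv+Dv^\top\Omega=0.\label{Oeq}
\end{gather}

\section{A uniform \textit{a priori} estimate}
Let $U$ solve \eqref{S} on $[0,T]$. Put $\cV(t)=\int_0^t\|(\rho,v)\|_{\Lip}d\tau$ and assume
\begin{equation}\label{H}
\eps\|(\rho,v)(t)\|_\infty\le1/2\quad\text{on }[0,T].
\end{equation}

\begin{lem}\label{L2}
Let $Z=(r,z,e)$ be a compatible solution of
\begin{equation}\label{lin}
\left\{\begin{array}{l}
r_t+v\cdot\nabla r+\eps^{-1}n\dv z=F_1,\\
z_t+v\cdot\nabla z+z+\eps^{-1}(g(\eps\rho)\nabla r-e)=F_2,\\
e_t+\eps^{-1}\cQ z=F_3.
\end{array}\right.
\end{equation}
Then, with $C$ depending only on $N$ and $\gamma$,
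$$e^{t/2}\|Z(t)\|_2\le C\|Z(0)\|_2+C\int_0^te^{\tau/2}\big(\cV'\|Z\|_2+\|F\|_2\big)d\tau .$$
\end{lem}
\begin{proof}
Write $g=g(\eps\rho)$ and
$$\mathcal E=\int\big(gr^2+n|z|^2+|e|^2-\eps z\cdot e\big)dx\approx\|Z\|_2^2.$$
Below, $\simeq$ means equality up to $O(\cV'\mathcal E+\|F\|_2\mathcal E^{1/2})$. We have $n_t+\dv(nv)=0$ and $|g_t|+|\dv(gv)|\le C\cV'$. Therefore
$$\frac d{dt}\int(gr^2+n|z|^2+|e|^2)\simeq-2\int n|z|^2+\frac2\eps\int r\,z\cdot\nabla(ng)+2\int\rho\,z\cdot e\simeq-2\int n|z|^2 .$$
Next we integrate by parts, using $\dv e=r$ and $\|\nabla e\|_2\le C\|r\|_2$, to get
$$-\eps\frac d{dt}\int z\cdot e\simeq\|\cQ z\|_2^2-\int gr^2-\|e\|_2^2+\eps\int z\cdot e .$$
Since $\|\cQ z\|_2^2\le\int n|z|^2+\eps\|\rho\|_\infty\|z\|_2^2$, the sum of the two relations gives
$$\mathcal E'+\mathcal E\le C\cV'\mathcal E+C\|F\|_2\mathcal E^{1/2}.$$
The lemma follows by integration.
\end{proof}

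\begin{prop}\label{apriori}
Under \eqref{H},
$$[U]_T:=\sum_q2^{q\sigma}\sup_{t\le T}e^{t/2}\|\Delta_qU(t)\|_2\le C\|U_0\|_{B^\sigma}e^{C\cV(T)}.$$
\end{prop}
\begin{proof}
The triple $\Delta_qU$ solves \eqref{lin} with
\begin{gather*}
F_1=-[\Delta_q,v]\cdot\nabla\rho-[\Delta_q,\rho]\dv v,\qquad
F_2=-[\Delta_q,v]\cdot\nabla v-[\Delta_q,G]\nabla\rho,\\
F_3=-\Delta_q\cQ(\rho v).
\end{gather*}
Lemma \ref{comm} gives $\sum_q2^{q\sigma}\|F\|_2\le C\cV'\|U\|_{B^\sigma}$. Now use Lemma \ref{L2}, sum over $q$ and apply Gronwall's inequality.
\end{proof}

\section{Zero-electron-mass limit}
\subsection{The linearized system}
Let $\lambda(\xi)=(|\xi|^2+1-\eps^2/4)^{1/2}$. To a real compatible triple $Z=(r,z,e)$ we associate the complex gradient field
$$\Psi=\cQ z-\big(\tfrac\eps2+i\lambda(D)\big)e .$$
Then $e=-\lambda^{-1}\operatorname{Im}\Psi$, $\cQ z=\operatorname{Re}\Psi+\frac\eps2e$ and $\nabla r-e=-\jb D^2e$. Hence
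\begin{equation}\label{equiv}
\|\Delta_q\Psi\|_p\approx\|\Delta_q(r,\cQ z,e)\|_p,\qquad 1\le p\le\infty .
\end{equation}
If $e_t+\eps^{-1}\cQ z=f$ and $z_t+z+\eps^{-1}(\nabla r-e)=h$, a direct computation gives
\begin{equation}\label{KG}
\Psi_t+\tfrac12\Psi-\tfrac i\eps\lambda(D)\Psi=\cG:=\cQ h-\big(\tfrac\eps2+i\lambda(D)\big)f .
\end{equation}

\begin{lem}[Strichartz estimates]\label{Str}
For $2\le p\le\infty$ and $q\ge-1$, solutions of \eqref{KG} satisfy
\begin{align}
\|\Delta_q\Psi\|_{L^1_TL^p}&\le C2^{q\theta}\mu_p(\eps)\big(\|\Delta_q\Psi(0)\|_2+\|\Delta_q\cG\|_{L^1_TL^2}\big),\label{Sa}\\
\|\Delta_q\Psi\|_{L^1_TL^p}&\le C2^{q\theta}\eps^{\frac\theta{2N}}\Big(\sup_{t\le T}e^{t/2}\|\Delta_q\Psi\|_2+2^{-q}\|\Delta_q\cG\|_{L^1_TL^2}\Big).\label{Sb}
\end{align}
\end{lem}
\begin{proof}
Let $\tilde\Delta_q$ be a smooth dyadic cut-off with $\tilde\Delta_q\Delta_q=\Delta_q$. The classical Klein-Gordon dispersive estimate \cite{GV} is
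$$\|e^{is\lambda(D)}\tilde\Delta_q\|_{L^1\to L^\infty}\le C2^{qN}(1+2^q|s|)^{-\frac{N-1}2}(1+2^{-q}|s|)^{-\frac12}.$$
It is uniform in $\eps$, since the mass $\lambda(0)$ stays in $[1/2,1]$. We have $(1+2^q|s|)(1+2^{-q}|s|)\ge(1+|s|)^2$. Interpolation with the $L^2$ bound therefore gives
\begin{equation}\label{disp}
\|e^{is\lambda(D)}\tilde\Delta_q\|_{L^{p'}\to L^p}\le C2^{2q\theta}\min\big\{(1+|s|)^{-\theta},(2^q|s|)^{-\theta/N}\big\}.
\end{equation}
For an interval $I$, let $K_I$ be the norm of $e^{it\lambda(D)/\eps}\Delta_q$ from $L^2$ to $L^1(I;L^p)$. By the $TT^*$ argument and the inequalities of Young and H\"older, $K_I^2$ is at most $C|I|$ times the integral over $|t|\le|I|$ of the right side of \eqref{disp} at $s=t/\eps$.

For $|I|=1$, the first term in the minimum gives $K_I\le C2^{q\theta}\mu_p(\eps)$, unless $\theta=1$ and $N\ge3$. In that case the same bound follows from the endpoint theorem of Keel and Tao \cite{KT}, applied after the dilation $x\mapsto2^qx$ with decay $|s|^{-N/2}$. Summing over unit intervals with the factor $e^{-t/2}$ and using Duhamel's formula, we obtain \eqref{Sa}.

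For $|I|=2^{-q}$, the second term gives $K_I\le C2^{q\theta}2^{-q}\eps^{\theta/2N}$. We apply Duhamel's formula separately on each $I_j=[j2^{-q},(j+1)2^{-q}]\cap[0,T]$:
$$\|\Delta_q\Psi\|_{L^1(I_j;L^p)}\le C2^{q\theta}\eps^{\frac\theta{2N}}2^{-q}\big(\|\Delta_q\Psi(j2^{-q})\|_2+\|\Delta_q\cG\|_{L^1(I_j;L^2)}\big).$$
Since $\sum_j2^{-q}e^{-j2^{-q}/2}\le C$, summation over $j$ gives \eqref{Sb}.
\end{proof}

For $Z=U$ we have $f=-\cQ(\rho v)$ and $h=-v\cdot\nabla v-G\nabla\rho$. So under \eqref{H},
\begin{equation}\label{Gb}
\|\cG\|_{B^{\sigma-1}}\le C\|U\|_{B^\sigma}^2 .
\end{equation}
Multiplying \eqref{Sa} by $2^{qN/p}$ and summing proves \eqref{rate1}. The factor $2^{-q}$ in \eqref{Sb} makes up for the derivative lost in \eqref{Gb}. Taking $p=4$ there, we find that \eqref{H} and $[U]_T\le M$ imply
\begin{equation}\label{ac}
\|(\rho,\cQ v)\|_{L^1_T\Lip}\le C\|(\rho,\cQ v)\|_{L^1_TB^{1+N/4}_{4,1}}\le C_M\eps^{1/8}.
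\end{equation}

\subsection{Global convergence}
\begin{lem}\label{compare}
Let $U$ and $u$ solve \eqref{S} and \eqref{IE} on $[0,T]$, with $\|U(t)\|_{B^\sigma}\le Me^{-t/2}$ and $\|u(t)\|_{B^\sigma}\le Me^{-t}$. If $\eps\le\eps_0(M)$, then \eqref{rate2} holds on $[0,T]$.
\end{lem}
\begin{proof}
In this proof $\|\cdot\|$ is the norm of the algebra $B^{N/2}$, and $C$ depends on $M$. Put
$$\Phi=\mathrm{id}+\eps E,\qquad \hat u=D\Phi^\top(u\circ\Phi),\qquad b=(D\Phi)^{-1}(u\circ\Phi-\Phi_t).$$
The chain rule gives $\Omega(\hat u)=D\Phi^\top(\Omega(u)\circ\Phi)D\Phi$ and
$$\hat u_t=\nabla(\Phi_t\cdot u\circ\Phi)+D\Phi^\top\big(u_t\circ\Phi+(\Omega(u)\circ\Phi)\Phi_t\big).$$
As $u_t+u+\Omega(u)u$ is a gradient, so is $\hat u_t+\hat u+\Omega(\hat u)b$. By \eqref{weq}, the field $\zeta=w-\cP\hat u$ then satisfies
\begin{equation}\label{zeta}
\zeta_t+\zeta+\cL_v\zeta=-\cP\big(\Omega(\hat u)(v-b)\big).
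\end{equation}
We have $\Phi_t=-\cQ v-\eps\cQ(\rho v)$ and
$$u\circ\Phi-u=\eps\int_0^1Du(\cdot+\tau\eps E)E\,d\tau .$$
Lemma \ref{comp} and the Neumann series for $(D\Phi)^{-1}$ yield
$$\|\Omega(\hat u)\|\le Ce^{-t},\qquad \|\hat u-u\|+\|b-u-\cQ v\|\le C\eps e^{-t}.$$
In particular $\|v-b\|\le\|\zeta\|+C\eps e^{-t}$.

Now estimate $\Delta_q\zeta$ in $L^2$ from \eqref{zeta}, using the second expression for $\cL_v$. By Lemma \ref{comm}, $\sum_q2^{qN/2}\|[\Delta_q,v]\cdot\nabla\zeta\|_2\le C\|v\|_{B^\sigma}\|\zeta\|$. Hence
$$e^t\|\zeta(t)\|\le\|\zeta(0)\|+C\int_0^te^{-\tau/2}\big(e^\tau\|\zeta\|+\eps\big)d\tau .$$
Gronwall's inequality and $\|\zeta-(w-u)\|\le C\eps e^{-t}$ finish the proof.
\end{proof}

To control $w$ in $\Lip$ we also need its high frequencies. For an integer $J\ge0$ put $a_q=\min\{1,2^{q-J}\}$ and $\|f\|_J=\sum_qa_q2^{qN/4}\|\Delta_qf\|_4$.

\begin{lem}\label{tail}
If \eqref{H} holds and $[U]_T\le M$, then on $[0,T]$, uniformly in $J$,
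$$\|\Omega(t)\|_J\le C_Me^{-t/2}\big(\|\Omega(0)\|_J+2^{-J}+\eps^{1/8}\big).$$
\end{lem}
\begin{proof}
Estimate $\Delta_q\Omega$ in $L^4$ from \eqref{Oeq} and Lemma \ref{comm}. Since $\sum_{q\le k+3}a_q2^{qN/4}\le Ca_k2^{kN/4}$, we get
$$\frac d{dt}\|\Omega\|_J+\|\Omega\|_J\le C\|v\|_{\Lip}\Big(\|\Omega\|_J+\sum_ka_k2^{k(1+N/4)}\|\Delta_kv\|_4\Big).$$
For $k\ge0$ we have $2^k\|\Delta_kw\|_4\le C\|\Delta_k\Omega\|_4$. So the last sum is at most
$$C\big(\|\Omega\|_J+2^{-J}\|v\|_2+\|\cQ v\|_{B^{1+N/4}_{4,1}}\big).$$
Multiply by $e^{t/2}$, and use $\|v\|_{\Lip}\le CMe^{-t/2}$, \eqref{ac} and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For (i) and (ii), let $L$ be a constant to be chosen. Consider any $T$ such that the solution exists on $[0,T]$, \eqref{H} holds and $\cV(T)\le L$. By Proposition \ref{apriori}, $[U]_T\le M:=CRe^{CL}$. For small $\eps$ this gives
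\begin{equation}\label{Himp}
\eps\|(\rho,v)\|_{\Lip}\le1/4,
\end{equation}
which improves \eqref{H}. By continuity and the continuation criterion, it remains to prove $\cV(T)\le L-1$.

(i) Let $u$ solve \eqref{IE} with datum $u_0$, and enlarge $M$ so that $\|u(t)\|_{B^\sigma}\le Me^{-t}$. Splitting $w$ at frequency $2^J$, we have
$$\|w\|_{\Lip}\le C_1\|u\|_{B^\sigma}+C2^J\|w-u\|_{B^{N/2}}+C\|\Omega\|_J,$$
where $C_1$ depends only on $N$. Take $L=2+C_1\int_0^\infty\|u\|_{B^\sigma}dt$. Note that $\|\Omega(0)\|_J\le\|\Omega(u_0)\|_J+C\eta$. By \eqref{ac} and Lemmas \ref{compare} and \ref{tail},
$$\cV(T)\le L-2+C_M\big(2^J(\eps+\eta)+\|\Omega(u_0)\|_J+2^{-J}+\eps^{1/8}\big).$$
By dominated convergence, $\|\Omega(u_0)\|_J\to0$ as $J\to\infty$. Choose first $J$, then $\eta$ and $\eps_0$, so that the last term is at most $1$.

(ii) The scalar vorticity solves $\omega_t+\dv(\omega v)+\omega=0$. Let $X_t$ be the flow of $v$. Then $\omega(t)=e^{-t}\mathcal T\omega_0$, where
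$$\mathcal Tf=n(t)\,(f/n_0)\circ X_t^{-1},\qquad \int(\mathcal Tf)\psi=\int f\,(\psi\circ X_t).$$
Let $f=\Delta_j\omega_0$. The first formula and \eqref{Himp} give
$$\|\mathcal Tf\|_\infty\le C\|f\|_\infty,\qquad \|\nabla\mathcal Tf\|_\infty\le Ce^{C\cV}2^j\|f\|_\infty .$$
If $j\ge0$, write $f=\dv F$ with $\|F\|_\infty\le C2^{-j}\|f\|_\infty$. The second formula then gives $|\int(\mathcal Tf)\psi|\le Ce^{C\cV}2^{-j}\|f\|_\infty\|\nabla\psi\|_1$. Altogether,
$$\|\Delta_q\mathcal Tf\|_\infty\le C\min\{1,e^{C\cV}2^{-|q-j|}\}\|f\|_\infty .$$
Summing over $q$ and $j$, we get $\|\omega(t)\|_{B^0_{\infty,1}}\le CRe^{-t}(1+\cV(t))$, with $C$ independent of $L$.

Since $\Omega w\cdot w=0$, \eqref{weq} gives $\frac d{dt}\|w\|_2+\|w\|_2\le C\|\Omega\|_2\|\cQ v\|_\infty$. Hence $\int_0^T\|w\|_2\le R+C_M\eps^{1/8}$. Finally $\|w\|_{\Lip}\le C(\|w\|_2+\|\omega\|_{B^0_{\infty,1}})$. So, with an absolute constant $C_2$,
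$$\cV(t)\le C_2R+C_M\eps^{1/8}+C_2R\int_0^te^{-\tau}(1+\cV(\tau))d\tau .$$
Take $L=(2+C_2R)e^{C_2R}$, and then $\eps_0$ with $C_M\eps_0^{1/8}\le1$. Gronwall's inequality gives $1+\cV(T)\le L$.

(iii) Let $u$ be the maximal solution of \eqref{IE} with datum $u_0$. On each compact part of its interval of existence, Lemma \ref{compare} gives $\cP v^j\to u$ in $B^{N/2}$. By Fatou's lemma, $\|u(t)\|_{B^\sigma}\le Ce^{-t/2}$ on the whole interval. By \eqref{timechange},
$$\int_0^{\min\{1,T^*\}}\|\nabla\tilde u\|_\infty d\tau=\int\|\nabla u\|_\infty dt<\infty .$$
Proposition \ref{locE} now excludes $T^*\le1$.
\end{proof}

\subsection{Optimality of the rates}
\begin{proof}[End of the proof of Theorem \ref{T2}]
Only the lower bounds remain. By Proposition \ref{apriori} and continuity, data of small size $a$ in $B^\sigma$ generate global solutions with $\|U(t)\|_{B^\sigma}\le Cae^{-t/2}$.

\emph{The acoustic part.} We claim that there is a complex gradient field $\Psi_0$, with spectrum in the unit ball and $\|\Psi_0\|_2=1$, such that
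\begin{equation}\label{low}
\int_0^1\|e^{it\lambda(D)/\eps}\Psi_0\|_pdt\ge c\mu_p(\eps).
\end{equation}
Given this, take the compatible datum with $\cP v_0=0$ and $\Psi(0)=a\Psi_0$. By \eqref{Sa} and \eqref{Gb}, the Duhamel term is at most $Ca^2\mu_p(\eps)$ in $L^1(0,1;L^p)$. For small fixed $a$, the lower bound follows from \eqref{low} and \eqref{equiv}.

To prove the claim, put $\nu(\xi)=\lambda(\xi)-\lambda(0)\in[0,|\xi|^2]$. Let $\psi$ have spectrum in the unit ball and $\|\psi\|_{p'}=1$, and let $\beta$ be a continuous path in $\R^N$. With $\mathbf e_1$ the first basis vector, set
$$\Theta=\cQ\int_0^1e^{-it\nu(D)/\eps}\psi(\cdot-\beta(t))\,\mathbf e_1\,dt,\qquad \Psi_0=\Theta/\|\Theta\|_2 .$$
By H\"older's inequality, the left side of \eqref{low} is at least $|\langle\Psi_0,\Theta\rangle|=\|\Theta\|_2$. Moreover
$$\|\Theta\|_2^2=c\int\frac{\xi_1^2}{|\xi|^2}|\hat\psi(\xi)|^2|I(\xi)|^2d\xi,\qquad I(\xi)=\int_0^1e^{-it\nu(\xi)/\eps-i\xi\cdot\beta(t)}dt .$$
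Fix a Schwartz function $\psi_1$ satisfying the conditions on $\psi$, with $|\hat\psi_1|\ge c$ for $|\xi|\le1/2$.

If $\theta<1$, take $\beta=0$ and $\psi(x)=\eps^{N/2p'}\psi_1(\sqrt\eps x)$. Then $|I|\ge\cos1$ on the support of $\hat\psi$, so $\|\Theta\|_2\ge c\eps^{\theta/2}$.

If $\theta\ge1$, take $\psi=\psi_1$ and let $\beta$ be $\sqrt{2/\eps}$ times a standard Brownian motion. With $\zeta=(|\xi|^2+i\nu(\xi))/\eps$,
$$\mathbb E|I|^2=2\operatorname{Re}\int_0^1(1-t)e^{-\zeta t}dt=2\operatorname{Re}\Big(\frac1\zeta-\frac{1-e^{-\zeta}}{\zeta^2}\Big).$$
Since $|\operatorname{Im}\zeta|\le\operatorname{Re}\zeta$, this is at least $\eps/(2|\xi|^2)$ when $|\xi|^2\ge8\eps$. So for some path,
$$\|\Theta\|_2^2\ge c\eps\int_{\sqrt{8\eps}\le|\xi|\le1/2}|\xi|^{-2}d\xi\ge c\mu_p(\eps)^2 .$$

\emph{The solenoidal part.} Take a small solenoidal $u_0\in C_c^\infty$, $u_0\ne0$, and a small $\varphi\in C_c^\infty$ with $\nabla\varphi=a\mathbf e_1$ on $\operatorname{supp}u_0$, where $a>0$. Let $U_0=(0,u_0+\nabla\varphi,0)$, $u(0)=u_0$ and $\ell(t)=\langle w-u,\partial_1u_0\rangle$. By \eqref{weq},
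$$\ell(0)=0,\qquad \ell'(0)=-a\langle\cL_{\mathbf e_1}u_0,\partial_1u_0\rangle=-a\|\partial_1u_0\|_2^2 .$$
Since $\|v_t\|_{H^1}\le C/\eps$, \eqref{weq} also gives $|\ell''|\le C/\eps$. Hence $|\ell(c\eps)|\ge c'\eps$ for a small fixed $c$.
\end{proof}

\section{Density variations of order one}
We prove Theorem \ref{T3}. Put $m=N+3$ and $s=t/\eps$. In this section $C$ may depend on $R$, $R'$ and $k_0$, while $C_0$ depends only on $N$, $\gamma$ and the number of derivatives involved. The letter $\kappa$ denotes a positive exponent that changes finitely many times. It can be made as small as we wish by choosing first $k_0$ large and then $\delta_0$ small, independently of $R$ and $R'$.

\subsection{An approximate solution}
We write $F=\cO_j$ if, uniformly in $\eps$,
$$\|F(s)\|_{H^k}+\jb s\|F(s)\|_{W^{k,\infty}}\le C\jb s^{1-j+\kappa}$$
for all $k$ needed below. These $k$ are bounded in terms of $N$. Clearly $\cO_i\cO_j=\cO_{i+j}$, and derivatives and powers of $\jb D$ preserve $\cO_j$. So does $\cQ$: for large finite $p$ we have $\|\cQ F\|_{W^{k,\infty}}\le C\|F\|_{W^{k+1,p}}$, and interpolation costs only a factor $\jb s^{2/p}$.

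The standard energy estimate (the first computation in Lemma \ref{L2}, with Moser's inequalities) and \eqref{wave} give $\|\bar U(s)\|_{H^{k_0}}\le C\jb s^{C_0\delta}$. Interpolating with \eqref{wave}, we get $(\bar\rho,\bar v)=\cO_1$. The equations then give $\bar E_s=\cO_1$ and $\bar E=\bar v_s+\cO_1$. Averaging over $[s,s+1]$ shows that $\bar E=\cO_1$ as well.

For irrotational flows, the pair of gradient fields $W=\eps(E,v)$ solves
$$W_s+AW+\eps\mathcal DW=\cN(W),$$
where $A(e,z)=(z,-\jb D^2e)$, $\mathcal D(e,z)=(0,z)$ and, with $r=\dv e$,
$$\cN(e,z)=-\big(\cQ(rz),\ \tfrac12\nabla|z|^2+(g(r)-1)\nabla r\big).$$
The wave $\bar W=(\bar E,\bar v)$ solves the same equation without $\eps\mathcal D$. Write $\cN(W)=\cN_2(W,W)+\cN_3(W)$, with $\cN_2$ symmetric bilinear and $\cN_3$ at least cubic.

Since $A^2=-\jb D^2$, the projections $\Pi_\pm=\frac12(1\mp i\jb D^{-1}A)$ satisfy $A\Pi_\pm=\pm i\jb D\Pi_\pm$. For signs $a,b,c$ let
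$$\varphi_{abc}(\xi,\eta)=a\jb{\xi+\eta}-b\jb\xi-c\jb\eta .$$
We have
$$\jb\xi+\jb\eta\ge(4+|\xi+\eta|^2)^{1/2}\ge\jb{\xi+\eta}+\jb{\xi+\eta}^{-1}.$$
Permuting the three frequencies, we get $|\varphi_{abc}|\ge(\jb\xi+\jb\eta)^{-1}$. All derivatives of $\varphi_{abc}$ of positive order are bounded. Hence, for some $l=l(N)$, the symbol $\jb\xi^{-l}\jb\eta^{-l}/\varphi_{abc}$ is the Fourier transform of an integrable function on $\R^{2N}$.

Define $\cB$ by dividing the symbol of $\Pi_a\cN_2(\Pi_b\,\cdot,\Pi_c\,\cdot)$ by $i\varphi_{abc}$ and summing over the signs. Then $\cB$ is real and symmetric, takes values in pairs of gradients, and satisfies
$$A\cB(W,W')-\cB(AW,W')-\cB(W,AW')=\cN_2(W,W').$$
Division by $\varphi_{abc}$ amounts to applying $\jb D^l$ to both factors and averaging over translates. Therefore $\cB(\cO_i,\cO_j)=\cO_{i+j}$. In particular $\bar B=\cB(\bar W,\bar W)=\cO_2$, and
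$$(\partial_s+A)\bar B=\cN_2(\bar W,\bar W)+2\cB(\bar W,\cN(\bar W)).$$

Let $\mathcal K(e,z)=(0,e/2)$, so that $[A,\mathcal K]=\frac12-\mathcal D$. With $\chi=e^{-\eps s/2}$, set
$$W^a=\chi\bar W+\eps\chi\mathcal K\bar W+(\chi^2-\chi)\bar B .$$
Since $0\le1-\chi\le\eps s$, we have $W^a-\chi\bar W=\eps\chi\cO_1$. The residual $\mathcal S=(\partial_s+A+\eps\mathcal D)W^a-\cN(W^a)$ equals
\begin{align*}
\mathcal S={}&\eps\chi\mathcal K\cN(\bar W)+\tfrac{\eps^2}2\chi\mathcal K\bar W+\eps(\tfrac\chi2-\chi^2)\bar B
+(\chi^2-\chi)\big(2\cB(\bar W,\cN(\bar W))+\eps\mathcal D\bar B\big)\\
&+\big(\chi\cN_3(\bar W)-\cN_3(\chi\bar W)\big)+\big(\cN(\chi\bar W)-\cN(W^a)\big).
\end{align*}
The two brackets on the second line are $\chi(1-\chi)\cO_3$ and $\eps\chi\cO_2$. Hence $\mathcal S=\eps\chi\cO_2+\eps^2\chi\cO_1$.

Let $U^a=(\rho^a,v^a,E^a)$ be the compatible triple given by $(E^a,v^a)=\eps^{-1}W^a(t/\eps)$. It solves \eqref{S} up to a residual $S^a$, which consists of the components of $\eps^{-2}\mathcal S$ and the divergence of the first one. The estimates above give
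\begin{gather}
\int_0^\infty e^{t/4}\|S^a\|_{H^m}dt\le C\eps^{-\kappa},\label{res}\\
\|U^a(t)\|_{W^{m+1,p}}\le C\eps^{-\kappa}(\eps+t)^{-1+\kappa}e^{-t/2},\label{Ua1}\\
\|(\rho^a,v^a)(t)\|_{\Lip}\le\Big(\frac\delta{\eps+t}+C\Big)e^{-t/2},\qquad \|v^a-\eps^{-1}\bar v(t/\eps)\|_\infty\le C.\label{Ua2}
\end{gather}
In \eqref{Ua1}, $p$ is either $\infty$ or a fixed large finite exponent.

\subsection{The initial layer}
Suppose that $w_t+\nu w+\cL_vw=0$ for a constant $\nu$, and that $E$ solves the third equation of \eqref{S}. Differentiation shows that $y=w-\eps\cL_Ew$ satisfies
\begin{equation}\label{NF}
y_t+\nu y+\cL_{\cP v}w=\eps\big(\cL_{\cQ(\rho v)}+\cL_E\cL_v\big)w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $\bar w$ solve the linear problem $\bar w_s+\cL_{\bar v}\bar w=0$, $\bar w(0)=u_0$. For $k\le m+2$,
$$\frac d{ds}\|\bar w\|_{H^k}\le\frac{C_0\delta}{1+s}\|\bar w\|_{H^k}+C\jb s^{-1+\kappa}\|\bar w\|_{H^{k-1}},$$
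where the last term is absent for $k=0$. By induction on $k$, $\|\bar w\|_{H^{m+2}}\le C\jb s^\kappa$. Apply \eqref{NF} to $\bar w$ and the wave, with $\eps=1$, $\nu=0$ and $\cP\bar v=0$. The right side is $O(\jb s^{-2+\kappa})$ in $H^m$. So there is a solenoidal $u_0^\sharp$ with $\|u_0^\sharp\|_{H^m}\le C$ and
\begin{equation}\label{wbar}
\|\bar w(s)-u_0^\sharp\|_{H^m}\le C\jb s^{-1+\kappa}.
\end{equation}
Also $\|\bar w_s\|_2\le C\delta\jb s^{-1+\kappa}$. Integrating up to $s=1/\delta$ and using \eqref{wbar}, we get $\|u_0^\sharp-u_0\|_2\le C\delta^{1/2}$.

For the flow of $\bar v$ we have $\|DX(s)\|_\infty\le C\jb s^\kappa$ and
$$\partial_s\big(X+\bar E\circ X\big)=\big(\bar v\cdot\nabla\bar E-\cQ(\bar\rho\bar v)\big)\circ X=\cO_2\circ X .$$
The right side is integrable in $s$ with values in $C^1_b$, and $\bar E\circ X\to0$ in $C^1_b$. Thus $X(s)-\mathrm{id}$ converges in $C^1_b$. Conservation of mass gives $(1+\bar\rho\circ X)\det DX=1+\bar\rho(0)$, so $\det DX_\infty=1+\bar\rho(0)>0$. Being a proper local diffeomorphism of $\R^N$, $X_\infty$ is a diffeomorphism.

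Finally, $\Omega(\bar w)$ solves \eqref{Oeq} with velocity $\bar v$ and without friction. Hence $DX^\top(\Omega(\bar w)\circ X)DX$ is independent of $s$, and $s\to\infty$ gives \eqref{sharp}. Uniqueness holds because a solenoidal $L^2$ field is determined by its vorticity.
\end{proof}

\subsection{Global convergence}
\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $Z=U-U^a=(r,z,e)$. Then $\|Z(0)\|_{H^m}\le C$ and $w=\cP z$. Assume that the solution exists on $[0,T]$ and that
\begin{equation}\label{boot}
\int_0^T\|(r,z)\|_{\Lip}dt\le R'+1,\qquad \eps\|(r,z)\|_\infty\le\tfrac14\ \text{ on }[0,T].
\end{equation}
By \eqref{Ua2}, \eqref{H} holds for $\delta_0\le1/8$ and small $\eps$, and $\cV(T)\le\delta|\ln\eps|+C$. We show that both bounds in \eqref{boot} improve.

\emph{Step 1: energy.} Put $\Gamma=\eps^{-1}(g(\eps\rho)-g(\eps\rho^a))$. Then $Z$ solves \eqref{lin} with
$$F=-\big(z\cdot\nabla\rho^a+r\dv v^a,\ \ z\cdot\nabla v^a+\Gamma\nabla\rho^a,\ \ \cQ(\rho z+rv^a)\big)-S^a .$$
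By \eqref{Ua1}, $\eps\|U^a\|_{W^{m+1,\infty}}\le C$. The chain rule and the Gagliardo-Nirenberg inequalities then give, for $k\le m$,
$$\|\Gamma\|_{\Lip}\le C\|r\|_{\Lip},\qquad\|\Gamma\|_{H^k}\le C_0\|r\|_{H^k}+C\|r\|_{H^{k-1}}.$$
Here and below, terms in $H^{k-1}$ are absent when $k=0$.

Apply $\partial^\alpha$, $|\alpha|\le k$, to \eqref{lin}. In the commutators, split the coefficients as $v=v^a+z$, $\rho=\rho^a+r$ and $\eps^{-1}g(\eps\rho)=\eps^{-1}g(\eps\rho^a)+\Gamma$. Use Leibniz's rule for the first summands and Moser's inequalities for the second. Any term with two or more derivatives on $U^a$ has at most $k-1$ derivatives on $Z$. So the source for $\partial^\alpha Z$ is bounded in $L^2$ by
$$\big(C_0\|(\rho^a,v^a)\|_{\Lip}+C\|(r,z)\|_{\Lip}\big)\|Z\|_{H^k}+C\|U^a\|_{W^{k+1,\infty}}\|Z\|_{H^{k-1}}+\|S^a\|_{H^k}.$$
Let $Y_k=\sup_{t\le T}e^{t/4}\|Z\|_{H^k}$ and $Y_{-1}=0$. Lemma \ref{L2}, Gronwall's inequality, \eqref{res}--\eqref{Ua2} and \eqref{boot} give $Y_k\le C\eps^{-C_0\delta-\kappa}(1+Y_{k-1})$. By induction,
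\begin{equation}\label{Zm}
\|Z(t)\|_{H^m}\le C\eps^{-\kappa}e^{-t/4}.
\end{equation}
This improves the second bound in \eqref{boot}.

\emph{Step 2: the acoustic part.} For $Z$, the source in \eqref{KG} satisfies
$$\|\cG\|_{H^{m-1}}\le C\big(\|U^a\|_{W^{m+1,\infty}}+\|Z\|_{H^m}\big)\|Z\|_{H^m}+C\|S^a\|_{H^m}.$$
Its time integral is at most $C\eps^{-\kappa}$. Since $m-1>\sigma$, \eqref{Sa} with $p=\infty$ gives
\begin{equation}\label{Zac}
\|(r,\cQ z)\|_{L^1_T\Lip}\le C\eps^{1/2-\kappa}.
\end{equation}
With \eqref{boot}, this also shows that $\int_0^T\|w\|_{\Lip}dt\le C$.

\emph{Step 3: times $t\le\sqrt\eps$.} The difference $\zeta=w-\bar w(t/\eps)$ vanishes at $t=0$ and solves
$$\zeta_t+\eps^{-1}\cL_{\bar v}\zeta=-w-\cL_{v-\bar v/\eps}w .$$
By \eqref{Ua2} and \eqref{Zm}, the right side is $O(\eps^{-\kappa})$ in $L^2$. By \eqref{wave}, the Gronwall factor is at most $C\eps^{-C_0\delta}$. So $\|\zeta\|_2\le C\eps^{1/2-\kappa}$ for $t\le\sqrt\eps$. The hypothesis on $u$ and the usual $H^m$ estimate give $\|u(t)\|_{H^m}\le Ce^{-t}$, and hence $\|u(\sqrt\eps)-u_0^\sharp\|_2\le C\sqrt\eps$. If $T\ge\sqrt\eps$, we conclude from \eqref{wbar} that
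$$\|(w-u)(\sqrt\eps)\|_2\le C\eps^{1/2-\kappa}.$$

\emph{Step 4: times $t\ge\sqrt\eps$.} By \eqref{Ua1} and \eqref{Zm}, for the large finite $p$ fixed above,
\begin{equation}\label{late}
\|U\|_{\Lip}+\|U\|_{W^{1,p}}\le C\eps^{-\kappa}(1+t^{-1})e^{-t/4}.
\end{equation}
Also $\|\cQ(\rho v)\|_\infty\le C\|U\|_{\Lip}\|U\|_{W^{1,p}}$. Use \eqref{NF} with $\nu=1$, and call its right side $\mathcal R$. Then
$$\|\mathcal R\|_2\le C\eps^{1-\kappa}(1+t^{-2})e^{-t/2},\qquad \|w-y\|_{H^1}\le C\eps^{1/2-\kappa}e^{-t/2}.$$
The difference $\zeta=y-u$ solves
$$\zeta_t+\zeta+\cL_w\zeta+\cL_\zeta u=\mathcal R-\cL_w(w-y)-\cL_{w-y}u .$$
The $L^2$ norm of the right side, multiplied by $e^{t/4}$, has integral at most $C\eps^{1/2-\kappa}$ over $[\sqrt\eps,T]$. Moreover $\int_0^T\|(w,u)\|_{\Lip}dt\le C$. The $L^2$ estimate and Step 3 therefore give
\begin{equation}\label{final}
\|(w-u)(t)\|_2\le C\eps^{1/2-\kappa}e^{-t/4},\qquad\sqrt\eps\le t\le T.
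\end{equation}

\emph{Step 5: conclusion.} Since $m/2>\sigma$, we have $\|f\|_{\Lip}\le C\|f\|_2^{1/2}\|f\|_{H^m}^{1/2}$. By \eqref{Zm} and \eqref{final}, $\|w-u\|_{\Lip}\le C\eps^{1/4-\kappa}e^{-t/4}$ for $t\ge\sqrt\eps$. On $[0,\sqrt\eps]$ we use \eqref{Zm} alone. Together with \eqref{Zac}, this gives
$$\int_0^T\|(r,z)\|_{\Lip}dt\le R'+C\eps^{1/4-\kappa}.$$
Fix $k_0$ and $\delta_0$ so that every $\kappa$ above is at most $1/8$. For small $\eps$, both bounds in \eqref{boot} are then strictly improved, and the solution is global by \eqref{Zm} and the continuation criterion. The stated estimate follows from \eqref{late} and \eqref{final}. Finally, $\cQ v=-\partial_t(\eps E)-\eps\cQ(\rho v)$, and by \eqref{late} both $\eps E$ and $\eps\cQ(\rho v)$ tend to zero uniformly on $\{t\ge t_0\}$ for every $t_0>0$.
\end{proof}

\end{document}
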